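\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\mes}{\operatorname{mes}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\DC}{\operatorname{DC}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\EE}{\mathcal E}\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A short proof of Anderson localization for quasi-periodic Schr\"odinger operators with degenerate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

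\begin{abstract}
We consider the operators
\[
[Hu]_n=\frac{-u_{n+1}-u_{n-1}+\lambda v(x+n\rho)u_n}{w(y+n\alpha)},\qquad n\in\Z,
\]
with an analytic potential $v$ and an analytic weight $w\geq0$ that has zeros. Dong, Liu, You and Yuan proved that, for fixed phases, fixed Diophantine $\rho$ and almost every $\alpha$ in the Diophantine slice, $H$ is localized above an energy threshold that does not depend on $\lambda$. We give a short proof of this theorem. It uses no semi-algebraic geometry, Kakeya estimate, matrix-valued Cartan estimate or resolvent iteration. An exact expansion of the Dirichlet determinant gives a large-deviation estimate that is stable under polynomially small analytic perturbations. This estimate applies directly along finite-volume eigenvalue branches, so resonant frequencies are removed by a union bound. The same argument proves their large-coupling theorem.
\end{abstract}

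\section{Introduction}

Localization for quasi-periodic Schr\"odinger operators with cosine-type potentials goes back to Sinai \cite{Sin87} and to Fr\"ohlich, Spencer and Wittwer \cite{FSW90}. Bourgain and Goldstein \cite{BG00} treated general analytic potentials, at a fixed phase and almost every frequency, by combining large deviations with semi-algebraic geometry. We refer to \cite{Bou05} for that method, and to \cite{CSZ26} for a recent result at a fixed frequency and almost every phase.

This paper deals with the weighted model of Dong, Liu, You and Yuan \cite{DLYY26},
\begin{equation}\label{weighted}
[Hu]_n=w_n^{-1}\bigl(-u_{n+1}-u_{n-1}+\lambda v(x_0+n\rho)u_n\bigr),
\qquad w_n=w(y_0+n\alpha).
\end{equation}
Throughout, $v$ and $w$ are real-valued analytic functions on $\T=\R/\Z$, $w\geq0$, $w\not\equiv0$, and the zero set $Z_w$ of $w$ is nonempty. The model describes the normal modes of a Frenkel--Kontorova chain with masses $w_n$. There the equilibrium determines $\rho$, so only $\alpha$ is available for the removal of resonances; see \cite[Section~5]{DLYY26}.

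Fix $c_0>0$ and $A\geq3$. Let $\DC_{c_0,A}$ consist of the pairs $\omega=(\rho,\alpha)\in\T^2$ with
\begin{equation}\label{dc}
\|l\cdot\omega\|_\T\geq c_0|l|^{-A},\qquad l\in\Z^2\setminus\{0\},\quad |l|=\max(|l_1|,|l_2|).
\end{equation}
For a phase $y_0$ with $w(y_0)>0$, put
\begin{align*}
\DC_{c_0,A}(y_0)&=\Bigl\{\omega\in\DC_{c_0,A}:\ \inf_{n\ne0}|n|^A\dist(y_0+n\alpha,Z_w)>0\Bigr\},\\
\DC^\rho_{c_0,A}(y_0)&=\{\alpha:(\rho,\alpha)\in\DC_{c_0,A}(y_0)\}.
\end{align*}
For these frequencies every $w_n$ is positive. We regard $H$ as an operator in the space $\ell^2_w(\Z)$ with norm $(\sum w_n|u_n|^2)^{1/2}$, where it is essentially self-adjoint on finitely supported sequences. Multiplication by $w_n^{1/2}$ carries it to a Jacobi operator $H_1$ in $\ell^2(\Z)$; see Section~\ref{jacobi}.

Our purpose is a simpler proof of the following result, which is \cite[Theorem~1.1]{DLYY26}.

\begin{theorem}[High-energy localization at a fixed potential frequency]\label{mainhigh}
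There is $E_*=E_*(v,w,c_0,A)$ with the following property. Let $\lambda\in\R$, let $(x_0,y_0)\in\T^2$ with $w(y_0)>0$, and let $\rho$ satisfy $\|k\rho\|_\T\geq c_0|k|^{-A}$ for all $k\neq0$. Then, for almost every $\alpha\in\DC^\rho_{c_0,A}(y_0)$, the operators $H$ and $H_1$ have pure point spectral type on $\{|E|\geq E_*\}$, and each of their eigenvectors in this region satisfies
\[
|u_n|\leq C_ue^{-|n|},\qquad n\in\Z.
\]
\end{theorem}

As in \cite{DLYY26}, the threshold is not computed and is independent of $\lambda$, and one null set serves all energies and eigenvectors. Our threshold depends on $v$ only through the number of its intervals of monotonicity. Exchanging the two frequencies in the proof gives \cite[Theorem~1.2]{DLYY26} as well.

\begin{theorem}[Large-coupling localization]\label{mainlarge}
If $v$ is nonconstant, there is $\lambda_0=\lambda_0(v,w,c_0,A)$ with the following property. Let $|\lambda|>\lambda_0$, and let $(x_0,y_0)\in\T^2$ with $w(y_0)>0$. Then, for almost every $\omega\in\DC_{c_0,A}(y_0)$, the conclusions of Theorem~\ref{mainhigh} hold on the whole real line.
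\end{theorem}

The proof in \cite{DLYY26}, the only earlier one known to us, has two main parts. The first is a multiscale analysis of Green's functions, based on resolvent iteration, a coupling lemma, the matrix-valued Cartan estimate and semi-algebraic orbit counting. The second removes frequencies by quantifier elimination, semi-algebraic transversality and a Kakeya-type estimate related to \cite{BK19}.

We replace both parts. We keep the outline of \cite{BG00}: approximate the energy by an eigenvalue of a central interval, then show that distant intervals do not resonate with it. From \cite{DLYY26} we take the reduction to $H_1$ and the idea of rescaling by $1+|\lambda v/E|$. Beyond basic complex analysis, linear algebra and the spectral theorem, we quote only Carleman's criterion and Cartan's classical estimate for one holomorphic function. Three points account for the simplification.

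\paragraph{An exact expansion of the determinant.}
The logarithm of a normalized Dirichlet determinant on an interval $I$ is a telescoping sum $\sum_{J\subset I}\phi_J$ over subintervals. By the Desnanot--Jacobi identity, $\phi_J$ is exponentially small unless one of two shorter determinants is small. We prove the single inequality $\|\phi_J\|_{L^1}\leq|J|^{-9}$, $|J|\geq2$, by induction on $|J|$, adding one site at a time. The expansion plays the role of the avalanche principle of Goldstein and Schlag \cite{GS01,GS08}. The passage from an $L^1$ bound to large deviations follows Bourgain, Goldstein and Schlag \cite{BGS01}.

\paragraph{Large deviations along eigenvalue branches.}
At scale $N$ our exceptional set has measure $O(e^{-c\log^2N})$. This is weaker than the bound in \cite{DLYY26}, but it survives any analytic perturbation of the weights of size at most $1/(4N)$. Now let $\alpha$ move through an interval of length $1/|n|$. The phase $y_0+n\alpha$ makes a full turn, while the frequency and the central eigenvalues hardly change. Their motion is a perturbation of the permitted kind. Hence the frequencies that resonate at position $n$ have measure smaller than every power of $1/|n|$, and we can sum over $n$. The transversality bound for one position in \cite{DLYY26} is no better than $1/|n|$, which is why a Kakeya-type argument is used there. Zeros of resultants and analytic eigenvalue branches were used to eliminate resonances, in different ways, in \cite{GS11,CSZ26}.

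\paragraph{Candidate energies without orbit counting.}
To find the central interval, we need only one exponentially large determinant on each side of the origin. A determinant stays large on a ball of polynomial radius about its maximum point, and a Diophantine orbit soon enters this ball. Arguments of this kind are familiar from bounds on spectral dimension and quantum dynamics \cite{JL00,DT07}.

\medskip
Section~2 contains the notation, an orbit estimate and the reduction to generalized eigenvectors. Section~3 proves the large-deviation estimate. Section~4 proves the two theorems.

\section{Preliminaries and a Schnol-type theorem}

\subsection{Notations and conventions}

\begin{itemize}
\item Multiplying $w$ by a positive constant only rescales $H$. We therefore assume $w(\T)=[0,1]$. If $\nu$ is the largest order of a zero of $w$, then
\begin{equation}\label{zeroorder}
w(y)\geq c\dist(y,Z_w)^\nu.
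\end{equation}
\item Fix $0<h<1$ such that $w$ is holomorphic near $\{|\im\zeta|\leq2\sinh2\pi h\}$, and put $S=\{z\in\C/\Z:|\im z|\leq h\}$. On $S$ we have $|\im\cos2\pi z|\leq\sinh2\pi h$. The norm of $L^q(\T)$ is $\|\cdot\|_q$, and $\mes$ is Lebesgue measure. The positive constants $c,C$ may change from line to line.
\item The letters $I,J,\Lambda$ denote finite intervals in $\Z$, and $|I|$ is the number of sites of $I$. As a subscript on an operator, an interval denotes restriction. We write $(\Delta u)_n=-u_{n+1}-u_{n-1}$, $H_0=\Delta+\lambda v(x_0+n\rho)$ and $W=\operatorname{diag}(w_n)$. For $H=W^{-1}H_0$ the restriction is $H_\Lambda=W_\Lambda^{-1}H_{0,\Lambda}$.
\item For a complex sequence $V$, put $D_I=D_I(V)=\det(\Delta+V)_I$, with $D_\emptyset=1$.
\end{itemize}

We use three facts about determinants. The Desnanot--Jacobi identity, which here says that transfer matrices have determinant one, reads
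\begin{equation}\label{desnanot}
D_{[a,b]}D_{[a+1,b-1]}=D_{[a,b-1]}D_{[a+1,b]}-1,\qquad a<b.
\end{equation}
If $(\Delta+V)\psi=0$, then Cramer's rule gives
\begin{equation}\label{poisson}
D_{[a,b]}\psi_n=D_{[n+1,b]}\psi_{a-1}+D_{[a,n-1]}\psi_{b+1},\qquad a\leq n\leq b.
\end{equation}
If all rows of two $n\times n$ matrices $X,X'$ have $\ell^1$ norm at most $R$, where $R\geq1$, then multilinearity gives
\begin{equation}\label{hadamard}
|\det X|\leq R^n,\qquad|\det X-\det X'|\leq R^n\sum_{j,k}|X_{jk}-X'_{jk}|.
\end{equation}

We also need the standard quantitative density of Diophantine orbits.

\begin{lemma}[Orbit estimate]\label{orbit}
Let $\omega\in\DC_{c_0,A}$ and $0<\eta<1/2$. Every ball of radius $\eta$ in $\T^2$ contains a point $q\omega$ with $1\leq q\leq C(c_0,A)\eta^{-A-2}$.
\end{lemma}

\begin{proof}
Rescale a fixed smooth bump function to obtain $\chi\geq0$, supported in the ball, with $\int\chi=1$ and $\sum_l|l|^A|\widehat\chi(l)|\leq C\eta^{-A-2}$. Summing geometric series and using \eqref{dc}, we find
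\[
\sum_{q=1}^Q\chi(q\omega)\geq Q-\sum_{l\neq0}\frac{|\widehat\chi(l)|}{2\|l\cdot\omega\|_\T}\geq Q-C\eta^{-A-2}.
\]
This is positive once $Q>C\eta^{-A-2}$.
\end{proof}

\subsection{Transformation to Jacobi operators}\label{jacobi}

Let $\omega\in\DC_{c_0,A}(y_0)$. The unitary map $W^{1/2}:\ell^2_w\to\ell^2$ carries $H$ to the Jacobi matrix $H_1=W^{-1/2}H_0W^{-1/2}$, whose off-diagonal entries are $-(w_nw_{n+1})^{-1/2}$. Carleman's criterion \cite[Section~2.6]{Tes00} says that a real Jacobi matrix with off-diagonal entries $a_n\ne0$ is essentially self-adjoint on finitely supported sequences if $\sum|a_n|^{-1}$ diverges at both ends. It applies here: $w(y)w(y+\alpha)\not\equiv0$ and both half-orbits of $y_0$ are dense, so $w_nw_{n+1}$ does not tend to zero at either end. We keep the letters $H,H_1$ for the closures. The domain of $H_1$ then consists of all $u\in\ell^2$ whose coordinatewise image lies in $\ell^2$.

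A \emph{generalized eigenvector} at energy $E\in\R$ is a nonzero polynomially bounded solution of $H_0\psi=EW\psi$. The next result is the classical eigenfunction expansion argument; see \cite{Ber68} and \cite[Section~2.2]{DLYY26}.

\begin{theorem}\label{schnol}
Let $\Sigma\subset\R$ be a Borel set. Suppose that every generalized eigenvector with energy in $\Sigma$ is $O(e^{-|n|})$. Then $H$ and $H_1$ have pure point spectral type on $\Sigma$, and all their eigenvectors there are $O(e^{-|n|})$.
\end{theorem}

\begin{proof}
By \eqref{zeroorder}, $c(1+|n|)^{-A\nu}\leq w_n\leq1$. So if $u$ is a polynomially bounded solution of $H_1u=Eu$ with $E\in\Sigma$, the hypothesis applies to $W^{-1/2}u$, and both $W^{-1/2}u$ and $u$ are $O(e^{-|n|})$. This proves the assertion on eigenvectors.

Put $\mu_{nm}(X)=\langle\mathbf1_X(H_1)\delta_m,\delta_n\rangle$, $t_n=(1+n^2)^{-1}$ and $\mu=\sum_nt_n\mu_{nn}$. Then $\mu(X)=0$ implies $\mathbf1_X(H_1)=0$. By Cauchy--Schwarz, $|\mu_{nm}(X)|\leq(t_nt_m)^{-1/2}\mu(X)$. Thus the densities $F_{nm}=d\mu_{nm}/d\mu$ satisfy, $\mu$-almost everywhere,
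\[
|F_{nm}|\leq(t_nt_m)^{-1/2},\qquad\sum_nt_nF_{nn}=1.
\]
For bounded $X$ we have $\int_XEF_{nm}\,d\mu=\langle\mathbf1_X(H_1)\delta_m,H_1\delta_n\rangle$. Hence, for $\mu$-almost every $E$, each column $n\mapsto F_{nm}(E)$ is a polynomially bounded solution of $H_1u=Eu$, and some column is nonzero. By the first paragraph, $\mu$-almost every $E\in\Sigma$ is an eigenvalue. There are only countably many eigenvalues, so $\mu$ is pure point on $\Sigma$.
\end{proof}

\section{A large deviation theorem for the determinants}\label{secldt}

In this section $w$ may be any analytic function with $w(\T)=[0,1]$.

We start from Cartan's estimate \cite[Lecture~11]{Lev96}. Let $F$ be holomorphic with $|F|\leq e^T$ on $\{|z|\leq2eR\}$, let $|F(0)|=1$, and let $0<\eta<1$. Then $\log|F|\geq-T\log(C/\eta)$ on $\{|z|\leq R\}$ outside discs whose radii sum to at most $\eta R$, where $C$ is absolute.

We apply this to functions $u=n^{-1}\log|F|$. Suppose that $u\leq m+T$ on the disc of radius $6R$ about a real point $\theta_0$, and that $u(\theta_0)\geq m-T$. Then $|u-m|>tT$ on a subset of $[\theta_0-R,\theta_0+R]$ of measure at most $CRe^{-t/2}$, so
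\begin{equation}\label{cartan}
\int_{\theta_0-R}^{\theta_0+R}e^{|u-m|/(4T)}\,d\theta\leq CR.
\end{equation}
Part (b) of the next lemma is a form of the splitting lemma \cite[Lemma~2.3]{BGS01}.

\begin{lemma}[Exponential integrability]\label{subharmonic}
Let $\kappa\geq1$, and let $u=n^{-1}\log|F|$, where $F$ is holomorphic near $S$ and $u\leq\kappa$ on $S$. The following hold with $c,C$ depending only on $\kappa,h$.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item If $\max_\T u\geq-\kappa$, then $\int_\T e^{c|u|}\leq C$.
\item If $\|u-m\|_1\leq\kappa\eps^2$, where $|m|\leq\kappa$ and $0<\eps\leq1$, then $\int_\T e^{c|u-m|/\eps}\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{cartan} at a maximum point $\theta_0$, with $m=0$, $T=\kappa$ and $R=h/6$. In particular, there is $\theta_1\in[\theta_0+R/2,\theta_0+R]$ with $u(\theta_1)\geq-C\kappa$. Apply \eqref{cartan} at $\theta_1$ with $T=C\kappa$, and continue. After $\lceil12/h\rceil$ steps the circle is covered.

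(b) The function $u_+=\max(u-m,0)$ is continuous, subharmonic and at most $2\kappa$ on $S$. On each half of $S$ it is therefore bounded by the Poisson integral of $u_+|_\T$ plus $2\kappa|\im z|/h$. The periodic Poisson kernel at height $t\leq1$ is at most $C/t$. Hence $u_+\leq C\eps$ for $|\im z|=\eps h$, and then for $|\im z|\leq\eps h$ by the maximum principle. Divide $\T$ into $\lceil6/(\eps h)\rceil$ arcs of equal length $R$. Each arc contains a point where $u\geq m-\kappa\eps^2/R\geq m-C\eps$. Apply \eqref{cartan} at these points with $T=C\eps$, and add.
\end{proof}

\subsection{Initial step}

Fix an integer $p$ and a real number $E$ with $|E|\geq1$. In the rest of this section, \emph{constants depend only on $w,p,c_0,A$}. A \emph{configuration} on an interval $I$ consists of
\begin{itemize}
\item a frequency $(\rho,\alpha)\in\DC_{c_0,A}$ and a phase $(x,y)\in\T^2$;
\item a continuous function $g:\T\to\R$, the \emph{background}, which is monotone on each of $p$ arcs covering $\T$;
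\item functions $f_k$, $k\in I$, holomorphic near $S$, such that
\begin{equation}\label{follow}
|f_k(z)-w(y+k\alpha+\cos2\pi z)|\leq\frac1{4|I|},\qquad z\in S.
\end{equation}
\end{itemize}
Its potential is
\[
V_k(z)=g(x+k\rho)-Ef_k(z).
\]
The configuration is \emph{exact} if the left side of \eqref{follow} vanishes. The restriction of a configuration to a subinterval is again a configuration. No bound on the size of $g$ is imposed. The cosine will let us parametrize a short interval of frequencies by the circle.

To remove the size of $g$, put
\[
s=\frac{g/E}{1+|g/E|},\qquad s_k=s(x+k\rho),\qquad r_k=1-|s_k|=\frac1{1+|g(x+k\rho)/E|}.
\]
The function $s$ takes values in $(-1,1)$ and is monotone on each of the $p$ arcs. Its total variation is therefore at most $2p$. For $J\subset I$, define
\begin{equation}\label{normalized}
P_J(z)=D_J(V(z))\prod_{k\in J}\frac{r_k}E.
\end{equation}
This is the determinant on $J$ of the tridiagonal matrix with $k$th row
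\begin{equation}\label{row}
\bigl(-r_k/E,\ \ s_k-r_kf_k(z),\ \ -r_k/E\bigr).
\end{equation}

\begin{lemma}[Initial estimate]\label{initial}
There is $K=K(w)\geq1$ such that, in every configuration, the rows \eqref{row} have $\ell^1$ norm at most $e^K$ on $S$, and $\|\log|P_{\{k\}}|\|_1\leq K-1$.
\end{lemma}

\begin{proof}
The bound on the rows follows from \eqref{follow}. On $\T$, the function $f_k$ takes a value within $1/4$ of $0$ and a value within $1/4$ of $1$. Since $|s_k|+r_k=1$,
\[
\max_\T|s_k-r_kf_k|\geq\max\{|s_k|-r_k/4,\ r_k/4\}\geq1/6.
\]
Now apply Lemma~\ref{subharmonic}(a) with $n=1$.
\end{proof}

We keep this $K$ fixed. By \eqref{hadamard}, $|P_J|\leq e^{K|J|}$ on $S$.

\subsection{Preparations}

For $a\leq b$, with $P_\emptyset=1$, define
\[
\phi_{[a,b]}=\log|P_{[a,b]}|-\log|P_{[a,b-1]}|-\log|P_{[a+1,b]}|+\log|P_{[a+1,b-1]}|.
\]
In particular, $\phi_{\{k\}}=\log|P_{\{k\}}|$. Summation over $b$ and then over $a$ telescopes, and gives
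\begin{equation}\label{expansion}
\log|P_I|=\sum_{J\subset I}\phi_J,
\end{equation}
where $J$ runs over the nonempty subintervals of $I$. Our induction hypothesis, for the fixed $E$, is the following statement.
\begin{quote}
$(\mathrm A_N)$\quad For every configuration on an interval $J$ with $2\leq|J|\leq N$, we have $P_J\not\equiv0$ and $\|\phi_J\|_1\leq|J|^{-9}$.
\end{quote}
Since $\sum_{n\geq2}n^{-9}<1$, the statement $(\mathrm A_N)$ together with \eqref{expansion} and Lemmas~\ref{initial} and \ref{subharmonic}(a) gives
\begin{equation}\label{apriori}
\|\log|P_J|\|_1\leq K|J|,\qquad\int_\T\exp\frac{c\bigl|\log|P_J|\bigr|}{|J|}\leq C\qquad(1\leq|J|\leq N).
\end{equation}

\begin{lemma}[Perturbation]\label{perturb}
Assume $(\mathrm A_N)$. Let $P_I,P'_I$ come from two configurations on the same interval $I$, with $|I|=N$. Let $d_k$ be the maximum over $\T$ of the $\ell^1$ distance between their $k$th rows \eqref{row}, and suppose that $\sum_{k\in I}d_k\leq\delta N$. Then, for every integer $\ell\geq1$,
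\[
\frac1N\bigl\|\log|P_I|-\log|P'_I|\bigr\|_1\leq C\ell^2\delta^{c/\ell}+\ell^{-8}.
\]
\end{lemma}

\begin{proof}
We compare the two expansions \eqref{expansion}. There are at most $N$ subintervals of each length, so those with $|J|>\ell$ contribute at most $2N\sum_{n>\ell}n^{-9}\leq N\ell^{-8}$.

Let $|J|\leq\ell$. Put $d_J=\sum_{k\in J}d_k$ and $\gamma=c/\ell$, with $c\leq1$ as in \eqref{apriori}. From $\log(1+t)\leq t^\gamma/\gamma$ for $t\geq0$, we get
\[
\bigl|\log|P_J|-\log|P'_J|\bigr|\leq\gamma^{-1}|P_J-P'_J|^\gamma\bigl(|P_J|^{-\gamma}+|P'_J|^{-\gamma}\bigr).
\]
By \eqref{hadamard}, $|P_J-P'_J|\leq e^{K\ell}d_J$ on $\T$. By \eqref{apriori}, the integral of the right side is therefore at most $C\ell d_J^\gamma$. The same bound holds for the subintervals of $J$, so $\|\phi_J-\phi'_J\|_1\leq C\ell d_J^\gamma$. For each length $n\leq\ell$, H\"older's inequality gives
\[
\sum_{|J|=n}d_J^\gamma\leq N^{1-\gamma}(\ell\delta N)^\gamma\leq CN\delta^\gamma.
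\]
Summing over $n\leq\ell$ completes the proof.
\end{proof}

\begin{lemma}[Concentration]\label{concentration}
Assume $(\mathrm A_N)$. For every configuration with $|I|=N$,
\begin{equation}\label{ldt}
\mes\{\theta\in\T:|P_I(\theta)|<e^{-2KN}\}\leq Ce^{-c\log^2N}.
\end{equation}
\end{lemma}

\begin{proof}
By enlarging $C$, we may assume that $N$ is large. Write $U_J^{x',y'}$ for $\log|P_J|$ in the exact configuration with phase $(x',y')$ and the given frequency and background. We first show that
\begin{equation}\label{compare}
\bigl\|\log|P_I|-U_I^{x,y'}\bigr\|_1\leq CN(\log N)^{-4}\qquad\text{for every }y'\in\T.
\end{equation}

Put $\eta=N^{-1/(2A+4)}$. Lemma~\ref{orbit} gives $1\leq q\leq C\sqrt N$ with $\|q\rho\|_\T\leq\eta$ and $\|y'+q\alpha-y\|_\T\leq\eta$. For each length, at most $2q$ intervals lie in exactly one of $I$ and $I+q$. Hence \eqref{expansion} gives
\begin{equation}\label{shift}
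\bigl\|U_I^{x+q\rho,\,y'+q\alpha}-U_I^{x,y'}\bigr\|_1=\bigl\|U_{I+q}^{x,y'}-U_I^{x,y'}\bigr\|_1\leq2Kq\leq C\sqrt N.
\end{equation}

Next compare the given configuration with the exact one at phase $(x+q\rho,y'+q\alpha)$. By \eqref{follow} and \eqref{row},
\[
d_k\leq C\bigl(|s(x+k\rho+q\rho)-s(x+k\rho)|+\eta+N^{-1}\bigr).
\]
The short arcs joining $x+k\rho$ to $x+k\rho+q\rho$ are translates of one arc of length at most $\eta$. If the arcs with indices $k\neq k'$ meet, then $\|(k-k')\rho\|_\T\leq\eta$, and so $|k-k'|\geq(c_0/\eta)^{1/A}$. Each point of $\T$ thus lies in at most $1+CN\eta^{1/A}$ of these arcs. Since $s$ has total variation at most $2p$, we obtain $\sum_kd_k\leq CN\eta^{1/A}$. Apply Lemma~\ref{perturb} with $\delta=C\eta^{1/A}$ and $\ell=\lceil\sqrt{\log N}\rceil$:
\[
\frac1N\bigl\|\log|P_I|-U_I^{x+q\rho,\,y'+q\alpha}\bigr\|_1\leq C(\log N)e^{-c\sqrt{\log N}}+(\log N)^{-4}.
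\]
Together with \eqref{shift}, this proves \eqref{compare}.

The value $U_I^{x,y'}(\theta)$ depends on $y'$ and $\theta$ only through $y'+\cos2\pi\theta$. Its average over $y'\in\T$ is therefore a constant $Nm$, and $|m|\leq K$ by \eqref{apriori}. Averaging \eqref{compare} over $y'$ yields
\[
\bigl\|N^{-1}\log|P_I|-m\bigr\|_1\leq C(\log N)^{-4}.
\]
On the set in \eqref{ldt} we have $N^{-1}\log|P_I|<m-1$. So \eqref{ldt} follows from Lemma~\ref{subharmonic}(b), with $\eps=(\log N)^{-2}$, and Chebyshev's inequality.
\end{proof}

\subsection{Inductive step}

\begin{lemma}[Inductive lemma]\label{induction}
There is $E_0=E_0(w,p,c_0,A)\geq e^{5K+2}$ such that, if $|E|\geq E_0$, then $(\mathrm A_N)$ holds for all $N$.
\end{lemma}

\begin{proof}
The statement $(\mathrm A_1)$ is empty. Assume $(\mathrm A_N)$, and take a configuration on $I=[a,b]$ with $|I|=N+1$. Put $Q=P_{[a,b-1]}P_{[a+1,b]}$. By \eqref{desnanot} and \eqref{normalized},
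\[
P_IP_{[a+1,b-1]}=Q-\tau,\qquad\tau=\prod_{k=a}^{b-1}\frac{r_kr_{k+1}}{E^2}\in(0,E^{-2N}].
\]
By \eqref{apriori}, $\max_\T|Q|\geq e^{-2KN}\geq2\tau$. Hence $P_I\not\equiv0$, and
\[
\phi_I=\log|Q-\tau|-\log|Q|.
\]
Lemma~\ref{subharmonic}(a), with $n=2N$ and $\kappa=K+1$, applies to both $Q$ and $Q-\tau$. It gives $\|\phi_I\|_2\leq CN$. It also shows that the set
\[
\Omega=\{\theta\in\T:|Q(\theta)|<|E|^{-N}\}
\]
has measure at most $C|E|^{-c}$. On $\Omega$, one of the two factors of $Q$ has modulus less than $e^{-2KN}$. So Lemma~\ref{concentration} gives the second bound $\mes\Omega\leq Ce^{-c\log^2N}$.

Outside $\Omega$ we have $|\tau/Q|\leq|E|^{-N}$, and hence $|\phi_I|\leq2|E|^{-N}$. On $\Omega$ we use Cauchy--Schwarz and the geometric mean of the two measure bounds. This yields
\[
\|\phi_I\|_1\leq2|E|^{-N}+CN|E|^{-c/4}e^{-(c/4)\log^2N}.
\]
The constants do not depend on $N$ or $E$. If $E_0$ is large enough, the right side is at most $(N+1)^{-9}$ for every $N\geq1$.
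\end{proof}

We record what the localization argument needs. Call a site $n$ \emph{$N$-regular} for a sequence $V$ if
\begin{equation}\label{regular}
|D_{(n-N,n)}(V)|+|D_{(n,n+N)}(V)|<\tfrac12e^{-N}|D_{(n-N,n+N)}(V)|,
\end{equation}
where the intervals are open.

\begin{proposition}[Large deviations]\label{ldthigh}
Let $|E|\geq E_0$. Every configuration on an interval $I$ has the following properties.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item $\max_{\theta\in\T}|D_I(V(\theta))|\geq e^{|I|}$.
\item Suppose $I=(n-N,n+N)$. For all $\theta\in\T$ outside a set of measure at most $Ce^{-c\log^2N}$, the site $n$ is $N$-regular for every sequence $\widetilde V$ with $|\widetilde V_k-V_k(\theta)|\leq e^{-N^2}$ on $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{apriori}, $\max_\T|P_I|\geq e^{-K|I|}$. Since $|D_I|\geq|E|^{|I|}|P_I|$, this proves (a).

In (b) we may assume that $N$ is large. By Lemma~\ref{concentration}, $|P_I(\theta)|\geq e^{-4KN}$ outside a set of the stated measure. Put $\widetilde P_J=D_J(\widetilde V)\prod_{k\in J}(r_k/E)$. By \eqref{hadamard}, $|\widetilde P_J-P_J(\theta)|\leq e^{CN-N^2}$ for all $J\subset I$. If $J$ is $(n-N,n)$ or $(n,n+N)$, then $I\setminus J$ has $N$ sites, and so
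\[
\frac{|D_J(\widetilde V)|}{|D_I(\widetilde V)|}\leq|E|^{-N}\frac{|\widetilde P_J|}{|\widetilde P_I|}\leq4|E|^{-N}e^{5KN}\leq4e^{-2N}.
\]
This implies \eqref{regular}.
\end{proof}

\section{Exponential decay of generalized eigenvectors}

Fix $\lambda$ and $(x_0,y_0)$ with $w(y_0)>0$. Constants may now depend on these and on $v$. Write
\[
V_k(E,\omega)=\lambda v(x_0+k\rho)-Ew(y_0+k\alpha),\qquad\sigma=\frac1{A+3}.
\]
A generalized eigenvector solves $(\Delta+V(E,\omega))\psi=0$.

\subsection{Preparations}

For given $E$ and $\omega$, let $F_L(x,y)$ be the determinant $D_{[1,L]}(V(E,\omega))$ with $(x_0,y_0)$ replaced by $(x,y)$.

\begin{lemma}[Candidate energies]\label{candidate}
Let $\omega\in\DC_{c_0,A}(y_0)$. Suppose that there is a generalized eigenvector $\psi$ at energy $E$, and that
\begin{equation}\label{growth}
\max_{\T^2}|F_L|\geq e^L\qquad\text{for all }L\geq1.
\end{equation}
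Then, for every sufficiently large $M$, there is an interval $\Lambda\subset[-M,M]$ such that $\dist(E,\Spec H_\Lambda)\leq e^{-M^\sigma}$.
\end{lemma}

\begin{proof}
In this proof constants may also depend on $E,\omega,\psi$. Let $L=\lceil4M^\sigma\rceil$ and $\Gamma=\max_{\T^2}|F_L|\geq1$. On a fixed complex neighborhood of $\T^2$ we have $|F_L|\leq e^{CL}$. By the three-lines theorem, $|F_L|\leq C\Gamma$ when one variable is real and the other is within $c/L$ of the real axis. Cauchy's estimate gives $|\nabla F_L|\leq CL\Gamma$ on $\T^2$. Hence $|F_L|\geq e^L/2$ on some ball of radius $c/L$.

We have $F_L(x_0+q\rho,y_0+q\alpha)=D_{[q+1,q+L]}$. Lemma~\ref{orbit}, applied to a translate of this ball, therefore gives an interval $[a,b]$ of $L$ sites with
\[
|D_{[a,b]}|\geq e^L/2,\qquad[a-1,b+1]\subset[2,CL^{A+2}].
\]
We claim that $|\psi_{m_+}|\leq e^{-L/3}$ for some $m_+\in[a-1,b+1]$. Suppose not. For $a\leq k\leq b$, formula \eqref{poisson} at the right endpoint of $[a,k]$ reads
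\[
\frac{D_{[a,k]}}{\psi_{k+1}}-\frac{D_{[a,k-1]}}{\psi_k}=\frac{\psi_{a-1}}{\psi_k\psi_{k+1}}.
\]
Summing over $k$ and using the polynomial bound on $\psi$, we get
\[
|D_{[a,b]}|=\Bigl|\psi_{a-1}\psi_{b+1}\sum_{k=a-1}^b\frac1{\psi_k\psi_{k+1}}\Bigr|\leq L^Ce^{2L/3}.
\]
For large $L$ this is a contradiction. In the same way, Lemma~\ref{orbit} for $-\omega$ gives $m_-\in[-CL^{A+2},-1]$ with $|\psi_{m_-}|\leq e^{-L/3}$.

The open interval $\Lambda=(m_-,m_+)$ contains $0$ and $1$, and it lies in $[-M,M]$ for large $M$. Since $(\psi_0,\psi_1)\neq(0,0)$, the $\ell^2_w$ norm of $\psi|_\Lambda$ is at least $c$. On the other hand,
\[
(H_\Lambda-E)\psi|_\Lambda=W_\Lambda^{-1}(\psi_{m_-}\delta_{m_-+1}+\psi_{m_+}\delta_{m_+-1})
\]
has $\ell^2_w$ norm at most $L^Ce^{-L/3}$, by the polynomial lower bound on the weights. As $H_\Lambda$ is self-adjoint in $\ell^2_w(\Lambda)$, we conclude that $\dist(E,\Spec H_\Lambda)\leq e^{-L/4}\leq e^{-M^\sigma}$.
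\end{proof}

Next fix $\rho$, and write $H_\Lambda(\zeta)$ for the matrix $H_\Lambda$ with $\alpha$ replaced by a complex variable $\zeta$. Put $B=3\nu+9$. Call $\alpha\in\T$ \emph{$M$-tame} if, for every interval $\Lambda\subset[-M,M]$, the eigenvalues of $H_\Lambda(\zeta)$ on the disc $|\zeta-\alpha|<M^{-B}$ are given by $|\Lambda|$ holomorphic functions of modulus at most $M^B$. We call these functions \emph{branches}.

\begin{lemma}[Eigenvalue branches]\label{branches}
Almost every $\alpha\in\T$ is $M$-tame for all sufficiently large $M$.
\end{lemma}

\begin{proof}
Let $M$ be large, and put
\[
\mathcal W_M=\{\alpha\in\T:w(y_0+k\alpha)\geq M^{-3\nu}\text{ for all }|k|\leq M\}.
\]
By \eqref{zeroorder} and $w(y_0)>0$, its complement has measure at most $CM^{-2}$. Put $R=M^{-3\nu-2}$. Choose at most $1/R$ points $\beta\in\mathcal W_M$ whose $R$-neighborhoods cover $\mathcal W_M$.

Fix one of these points and an interval $\Lambda\subset[-M,M]$. On the disc $|\zeta-\beta|\leq4R$, the weights in $\Lambda$ have modulus at least $M^{-3\nu}/2$. So $H_\Lambda(\zeta)$ is holomorphic there, with norm at most $M^{3\nu+1}$. The discriminant $\prod_{i<j}(E_i-E_j)^2$ of its characteristic polynomial is thus holomorphic and bounded by $e^{M^3}$ on this disc.

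At $\zeta=\beta$ the discriminant is at least $1$. Indeed, $H_\Lambda(\beta)$ is similar to the real symmetric Jacobi matrix $T=W_\Lambda^{-1/2}H_{0,\Lambda}W_\Lambda^{-1/2}$, whose off-diagonal entries have modulus at least $1$. If $\xi$ is the first coordinate vector, the matrix with columns $\xi,T\xi,\dots,T^{|\Lambda|-1}\xi$ is triangular, and its diagonal entries have modulus at least $1$. In an orthonormal eigenbasis of $T$, it becomes a Vandermonde matrix with its rows multiplied by the coordinates $\xi_i$ of $\xi$. Hence
\[
1\leq\prod_i|\xi_i|\prod_{i<j}|E_i-E_j|\leq\prod_{i<j}|E_i-E_j|.
\]

By Jensen's formula, the discriminant has at most $2M^3$ zeros in $|\zeta-\beta|\leq2R$. Over all $\beta$ and $\Lambda$, this gives at most $CM^{3\nu+7}$ zeros. If $\alpha\in\mathcal W_M$ is at distance at least $M^{-B}$ from all of them, then the eigenvalues are simple throughout the disc $|\zeta-\alpha|<M^{-B}$. They therefore form holomorphic functions on it, and $\alpha$ is $M$-tame. The remaining $\alpha$ have measure at most $CM^{-2}$, so the Borel--Cantelli lemma completes the proof.
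\end{proof}

\subsection{High-energy decay at a fixed potential frequency}

\begin{proof}[Proof of Theorem~\ref{mainhigh}]
Choose $p$ such that $v$ is monotone on each of $p$ arcs covering $\T$. Then $\lambda v$ is a background for every $\lambda\in\R$. Set
\[
E_*=E_0(w,p,c_0,A)+1.
\]
To a site $n$ with $|n|$ large, attach the scales
\[
M=\lfloor|n|^{1/(4B)}\rfloor,\qquad N=\lfloor M^{\sigma/2}\rfloor.
\]
For a given $\omega$, call $E\in\R$ a \emph{candidate for $n$} if $\dist(E,\Spec H_\Lambda)\leq e^{-N^2}$ for some interval $\Lambda\subset[-M,M]$.

\medskip
\emph{Step 1: each branch gives a configuration.}
Divide $\T$ into $|n|$ arcs of length $1/|n|$. In each arc that contains an $M$-tame point of $\DC^\rho_{c_0,A}(y_0)$, choose one such point $\beta$, and put
\[
\alpha(z)=\beta+\frac{\cos2\pi z}n,\qquad z\in S.
\]
The set $\alpha(\T)$ contains the arc. Let $\EE$ be one of the at most $(2M+1)^3$ branches at $\beta$, and put $E'=\EE(\beta)\in\R$. For large $|n|$, the set $\alpha(S)$ lies within $M^{-B}/2$ of $\beta$. Cauchy's estimate gives
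\begin{equation}\label{slow}
|\EE(\alpha(z))-E'|\leq CM^{2B}|n|^{-1}\leq C|n|^{-1/2},\qquad z\in S.
\end{equation}

Suppose that $|E'|\geq E_0$. For $k\in I=(n-N,n+N)$, define
\[
f_k(z)=\frac{\EE(\alpha(z))}{E'}\,w(y_0+k\alpha(z)).
\]
We have $k\alpha(z)=k\beta+(k/n)\cos2\pi z$ and $|k/n-1|\leq N/|n|$. Since $N\leq|n|^{1/4}$, it follows from \eqref{slow} that, for large $|n|$,
\[
|f_k(z)-w(y_0+k\beta+\cos2\pi z)|\leq C|n|^{-1/2}\leq\frac1{4|I|},\qquad z\in S.
\]
Thus we have a configuration at energy $E'$, with frequency $(\rho,\beta)$, phase $(x_0,y_0)$ and background $\lambda v$. Its potential is
\begin{equation}\label{along}
V_k(z)=\lambda v(x_0+k\rho)-\EE(\alpha(z))\,w(y_0+k\alpha(z)).
\end{equation}
Note that only the center $\beta$ of the curve has to satisfy the Diophantine condition.

\medskip
\emph{Step 2: exclusion of weight frequencies.}
For each of these configurations, take the exceptional set of Proposition~\ref{ldthigh}(b) and its image under $\theta\mapsto\alpha(\theta)$. Let $\mathcal R_n$ be the union of the images. The maps have Lipschitz constant $2\pi/|n|$, so
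\[
\mes\mathcal R_n\leq|n|\,(2M+1)^3\,\frac{2\pi}{|n|}\,Ce^{-c\log^2N}.
\]
This is summable over $n$, because $\log N\geq c\log|n|$. By the Borel--Cantelli lemma and Lemma~\ref{branches}, almost every $\alpha\in\DC^\rho_{c_0,A}(y_0)$ is $M$-tame and lies outside $\mathcal R_n$ for all large $|n|$. Fix such an $\alpha$, and put $\omega=(\rho,\alpha)$.

Let $|n|$ be large, and let $E$ be a candidate for $n$ with $|E|\geq E_*$. The arc containing $\alpha$ was used in Step 1, so $\alpha=\alpha(\theta)$ for some $\theta\in\T$. Some branch satisfies $|E-\EE(\alpha)|\leq e^{-N^2}$, and \eqref{slow} shows that $|E'|\geq E_0$ for this branch. By \eqref{along}, $|V_k(E,\omega)-V_k(\theta)|\leq e^{-N^2}$ on $I$. Since $\alpha\notin\mathcal R_n$, the point $\theta$ is not exceptional. Therefore $n$ is $N$-regular for $V(E,\omega)$.

\medskip
\emph{Step 3: exponential decay.}
Let $\psi$ be a generalized eigenvector with energy $|E|\geq E_*$. Proposition~\ref{ldthigh}(a), applied to exact configurations, gives \eqref{growth}. Since $N^2\leq M^\sigma$, Lemma~\ref{candidate} shows that $E$ is a candidate for all large $|n|$. By Step 2, \eqref{regular} and \eqref{poisson}, there is $n_0$ such that
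\begin{equation}\label{contract}
|\psi_n|\leq\tfrac12e^{-N}\max(|\psi_{n-N}|,|\psi_{n+N}|),\qquad|n|\geq n_0,\quad N=N(n).
\end{equation}
Fix $j\in\Z$. The sequence $e^{-|n-j|}|\psi_n|$ tends to zero as $|n|\to\infty$, so it attains a positive maximum at some $n$. If $|n|\geq n_0$, then \eqref{contract} gives a value at least twice as large at $n-N$ or $n+N$. Hence $|n|<n_0$, and
\[
|\psi_j|\leq e^{n_0-|j|}\max_{|k|<n_0}|\psi_k|.
\]
The frequency $\alpha$ was chosen before $E$ and $\psi$. Theorem~\ref{schnol}, with $\Sigma=\{|E|\geq E_*\}$, finishes the proof.
\end{proof}

\subsection{Large-coupling decay with varying frequencies}

\begin{proof}[Proof of Theorem~\ref{mainlarge}]
Write $v=v_0+v_1\widetilde v$, where $v_0\in\R$, $v_1>0$ and $\widetilde v(\T)=[0,1]$. Let $w$ be monotone on each of $p$ arcs covering $\T$. We use Section~\ref{secldt} with the two coordinates exchanged, with $\widetilde v$ in place of $w$, and with $-\lambda v_1$ in place of $E$. For every $E'\in\R$, the function $\lambda v_0-E'w$ is a background. Put $\lambda_0=E_0(\widetilde v,p,c_0,A)/v_1$, and let $|\lambda|>\lambda_0$. Proposition~\ref{ldthigh}(a) then gives \eqref{growth} at every real energy.

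Almost every $\alpha$ lies in $\mathcal W_M$ for all large $M$. Fix such an $\alpha$, and let $\rho$ be the complex variable in the definition of tameness. The weights in $[-M,M]$ are now constant in this variable and at least $M^{-3\nu}$. So $\|H_\Lambda\|\leq M^{3\nu+1}$ on the disc of radius $4M^{-3\nu-2}$ about every real point. The proof of Lemma~\ref{branches} shows that almost every $\rho$ is $M$-tame for all large $M$.

In Step 1, use the curves $\rho(z)=\beta+n^{-1}\cos2\pi z$, where $\beta$ is $M$-tame and $(\beta,\alpha)\in\DC_{c_0,A}(y_0)$. For every branch $\EE$, with $E'=\EE(\beta)$, put
\[
f_k(z)=\widetilde v(x_0+k\rho(z))-\frac{\EE(\rho(z))-E'}{\lambda v_1}\,w_k.
\]
As before, $f_k(z)$ is within $C|n|^{-1/2}$ of $\widetilde v(x_0+k\beta+\cos2\pi z)$. We obtain a configuration with potential
\[
\lambda v_0-E'w_k+\lambda v_1f_k(z)=\lambda v(x_0+k\rho(z))-\EE(\rho(z))w_k,
\]
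and there is now no restriction on $E'$.

Let $X_n$ be the set of $\omega\in\DC_{c_0,A}(y_0)$ such that $n$ fails to be $N$-regular for $V(E,\omega)$ at some candidate $E\in\R$ for $n$. Step 2 shows that the section of $\limsup_{|n|\to\infty}X_n$ at our fixed $\alpha$ is null. Each $X_n$ is relatively closed in the Borel set $\DC_{c_0,A}(y_0)$, because the eigenvalues of $H_\Lambda$ are continuous there and \eqref{regular} is an open condition. By Fubini's theorem, $\limsup X_n$ is null. For every other $\omega\in\DC_{c_0,A}(y_0)$, Step 3 applies at all real energies, and Theorem~\ref{schnol} applies with $\Sigma=\R$.
\end{proof}

\begingroup\small
\begin{thebibliography}{DLYY26}

\bibitem[Ber68]{Ber68} Ju.~M. Berezanskii. \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, volume 17 of Translations of Mathematical Monographs. American Mathematical Society, Providence, RI, 1968.

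\bibitem[BG00]{BG00} J.~Bourgain and M.~Goldstein. On nonperturbative localization with quasi-periodic potential. \emph{Ann. of Math.} (2), 152(3):835--879, 2000.

\bibitem[BGS01]{BGS01} J.~Bourgain, M.~Goldstein, and W.~Schlag. Anderson localization for Schr\"odinger operators on $\Z$ with potentials given by the skew-shift. \emph{Comm. Math. Phys.}, 220(3):583--621, 2001.

\bibitem[BK19]{BK19} J.~Bourgain and I.~Kachkovskiy. Anderson localization for two interacting quasiperiodic particles. \emph{Geom. Funct. Anal.}, 29(1):3--43, 2019.

\bibitem[Bou05]{Bou05} J.~Bourgain. \emph{Green's Function Estimates for Lattice Schr\"odinger Operators and Applications}, volume 158 of Annals of Mathematics Studies. Princeton University Press, Princeton, NJ, 2005.

\bibitem[CSZ26]{CSZ26} H.~Cao, Y.~Shi, and Z.~Zhang. Anderson localization and H\"older continuity of the integrated density of states for analytic quasiperiodic Schr\"odinger operators. Preprint, arXiv:2603.07180, 2026.

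\bibitem[DLYY26]{DLYY26} Y.~Dong, H.~Liu, Z.~You, and X.~Yuan. Anderson localization for 1-d quasi-periodic Schr\"odinger operators with degenerate weights. Preprint, arXiv:2602.17141, 2026.

\bibitem[DT07]{DT07} D.~Damanik and S.~Tcheremchantsev. Upper bounds in quantum dynamics. \emph{J. Amer. Math. Soc.}, 20(3):799--827, 2007.

\bibitem[FSW90]{FSW90} J.~Fr\"ohlich, T.~Spencer, and P.~Wittwer. Localization for a class of one-dimensional quasi-periodic Schr\"odinger operators. \emph{Comm. Math. Phys.}, 132(1):5--25, 1990.

\bibitem[GS01]{GS01} M.~Goldstein and W.~Schlag. H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions. \emph{Ann. of Math.} (2), 154(1):155--203, 2001.

\bibitem[GS08]{GS08} M.~Goldstein and W.~Schlag. Fine properties of the integrated density of states and a quantitative separation property of the Dirichlet eigenvalues. \emph{Geom. Funct. Anal.}, 18(3):755--869, 2008.

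\bibitem[GS11]{GS11} M.~Goldstein and W.~Schlag. On resonances and the formation of gaps in the spectrum of quasi-periodic Schr\"odinger equations. \emph{Ann. of Math.} (2), 173(1):337--475, 2011.

\bibitem[JL00]{JL00} S.~Jitomirskaya and Y.~Last. Power law subordinacy and singular spectra. II. Line operators. \emph{Comm. Math. Phys.}, 211(3):643--658, 2000.

\bibitem[Lev96]{Lev96} B.~Ya. Levin. \emph{Lectures on Entire Functions}, volume 150 of Translations of Mathematical Monographs. American Mathematical Society, Providence, RI, 1996.

\bibitem[Sin87]{Sin87} Ya.~G. Sinai. Anderson localization for one-dimensional difference Schr\"odinger operator with quasiperiodic potential. \emph{J. Stat. Phys.}, 46(5--6):861--909, 1987.

\bibitem[Tes00]{Tes00} G.~Teschl. \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, volume 72 of Mathematical Surveys and Monographs. American Mathematical Society, Providence, RI, 2000.

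\end{thebibliography}
\endgroup
\end{document}
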